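\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,algorithm,algpseudocode}

\title{The RAM equivalent of P vs.\ RP with a single addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\minus}{\mathbin{\dot{-}}}
\newcommand{\Bool}{\textit{Bool\/}}
\newcommand{\RAND}{\textit{RAND}}
\newcommand{\SET}{\textit{SET}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tow}[1]{{}^{#1}2}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}[thm]
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Brand proved that a unit-cost Random Access Machine (RAM) with addition, left
shift, bitwise Boolean operations and random integers recognises in polynomial
time, with one-sided error, exactly the class PEL of languages whose Turing
machine complexity is a tower of twos of polynomial height.

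We show that all of PEL is reached, with zero error, by a RAM that executes
\emph{one} addition and draws \emph{one} random integer in its entire run. The
addition cannot be removed: with shifts and Boolean operations alone, bounded-error
polynomial time is contained in doubly exponential space. Our machine recognises
every elementary language in $O(\log^* n)$ steps. We prove that this is optimal
already for parity, even when any number of additions and two-sided error are
allowed.
\end{abstract}

\section{Introduction}

A Turing machine (TM) pays for every bit it touches, whereas a unit-cost random
access machine (RAM) pays the same for an operation on integers of any length.
The power of a RAM therefore depends heavily on its operations. Shifts and
bitwise Boolean operations already bring PSPACE within polynomial time
\cite{PS,SS}, and division leads far beyond it \cite{Simon81,BrandALN}.

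Simon \cite{Simon81} asked what is gained by an instruction $\RAND(y)$ that returns
a uniformly random integer in $[0,y)$. Brand \cite{Brand} answered that, over
addition, shifts and Boolean operations, it raises polynomial time from PSPACE
to a non-elementary class. His algorithm builds a tower of scales and uses
additions at every level of the tower. This suggests that the height of the
tower is paid for in additions. We show that it is not: the whole jump to
non-elementary power takes place between zero additions and one.

We use the model of \cite{Brand}. A $\text{RAM}[\textit{op}]$ has registers
holding nonnegative integers, direct and indirect addressing, the constants $0$
and $1$, and a test for equality. Each operation in $\textit{op}$ takes one
step. We write $a\leftarrow b=a2^b$, $a\rightarrow b=\lfloor a/2^b\rfloor$ and
$a\minus b=\max(a-b,0)$, with $\div$ for integer division and $\Leftarrow$ for
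assignment. The set $\Bool$ consists of the bitwise operations $\land$, $\lor$,
$\oplus$ and $\lnot$, where $\lnot a$ flips the bits of $a$ up to its highest
$1$. Bracketed operations in a list are optional. The symbol $+_1$ means that
addition is available but is executed at most once in any run.

The input is one integer $x$, of bit-length $n$. Time bounds hold for all runs
on all inputs of length at most $n$. The prefixes P, RP, BPP and ZPP denote
polynomial time with, respectively, no randomness, one-sided error at most
$1/2$, two-sided error at most $1/3$, and zero error. A zero-error machine is
never wrong, but may answer ``unknown'' with probability at most $1/2$. All the
randomised machines have $\RAND$.

\begin{defi}[PEL \cite{Brand}]
Let $\tow{0}=1$ and $\tow{k+1}=2^{\tow{k}}$, and let $\log^* n$ be the least $k$
with $\tow{k}\ge n$. PEL is the class of languages decided by a TM in time
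$\tow{p(n)}$ for some polynomial $p$.
\end{defi}

The strongest earlier results known to us are
\begin{align}
\text{P-RAM}[+,[\minus],[\times],\leftarrow,[\rightarrow],\Bool]&=\text{PSPACE},
\label{E:det}\\
\text{RP-RAM}[+,[\minus],[\times],[\div],\leftarrow,[\rightarrow],\Bool]&=\text{PEL}.
\label{E:brand}
\end{align}
Equation~\eqref{E:det} is from \cite{SS}, with a corrected proof in
\cite{BrandALN}. Equation~\eqref{E:brand} is the main theorem of \cite{Brand},
where it is also extended to BPP. We strengthen it as follows.

\begin{thm}\label{T:one}
\[
\text{ZPP-RAM}[+_1,\leftarrow,\land,\oplus]=\text{PEL},
\]
and one call to $\RAND$ per run suffices. The class is unchanged by allowing any
further use of $\RAND$, $+$, $\minus$, $\times$, $\div$, $\rightarrow$ and
$\Bool$, or by passing to RP or BPP.
\end{thm}

\begin{thm}\label{T:none}
\[
\text{BPP-RAM}[\leftarrow,\rightarrow,\Bool]\subseteq
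\text{SPACE}\bigl(2^{2^{n^{O(1)}}}\bigr)\subsetneq\text{PEL}.
\]
\end{thm}

Zero error could also be deduced from \eqref{E:brand} by complementation. The
substance of Theorem~\ref{T:one} is the single addition. Together with
\eqref{E:det}, the two theorems give the following.

\begin{cor}
Over shifts and Boolean operations, recognising all of PEL in polynomial time
requires one addition and one random integer, and no more of either.
\end{cor}

We also determine the running time. Call a nondecreasing $f\ge1$
\emph{constructible} if a $\text{RAM}[\leftarrow,\Bool]$ can compute, in
$O(f(n))$ steps, a number $2^m$ with $f(n)\le m=O(f(n))$.

\begin{thm}\label{T:time}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be constructible, with $f(n)\ge\log^* n$. A language is
recognised in $O(f(n))$ steps by a zero-error $\text{RAM}[+_1,\leftarrow,\Bool]$
if and only if a TM decides it in time $\tow{O(f(n))}$. In particular,
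$O(\log^* n)$ steps suffice for every elementary language.
\item[(b)] A $\text{RAM}[+,\minus,\leftarrow,\rightarrow,\Bool]$ with $\RAND$
that decides the parity of the number of ones in its input, with error at most
$1/3$, takes $\Omega(\log^* n)$ steps.
\end{enumerate}
\end{thm}

Part (b) corrects Corollaries 1.3 and 1.4 of the arXiv version of \cite{Brand}.
These claim a tower characterisation for every $f$, constants included, and so
would put parity in constant time without $\times$ or $\div$. The proof given
there builds its scales upward from $2$, and overlooks the $\log^* n$ rounds
needed to reach the length of the input. With division, constant time does
suffice for every elementary language \cite{BrandALN}. Randomness is thus a
strictly slower substitute for division.

Several of our tools have earlier sources. Checking many tableaux in parallel is
due to Simon \cite{Simon81}. Nested counters as yardsticks go back to Stockmeyer
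\cite{Stockmeyer}. Finding such counters in random integers, checking them with
a carry, and selecting a candidate by shifting by the input all appear in
\cite{Brand}. Our construction differs in guessing all levels, together with
their carries, at the same time. In the lower bounds, we describe bit positions
by linear forms in earlier values, as is done for deterministic machines in
\cite{SS,BrandALN}, and we use the known link between carries and aperiodic
automata \cite{BH,Serre}. The main new step there is Lemma~\ref{L:sample}, which
handles shift amounts that depend on the very random bits being shifted.

Section~\ref{S:prelim} collects some simple tools. Section~\ref{S:one} proves the
following lemma and deduces Theorem~\ref{T:one} from it.

\begin{lem}\label{L:main}
Let $f(n)\ge\max(1,\log^* n)$ be nondecreasing, and let $L$ be decidable in time
$\tow{O(f(n))}$. There are a constant $c_0$ and a
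$\text{RAM}[+_1,\leftarrow,\land,\oplus]$ that, given $x$ and $2^m$ with
$m\ge c_0f(n)$, runs for $O(m)$ steps, calls $\RAND$ once, and either decides
correctly whether $x\in L$ or answers ``unknown''. The latter has probability at
most $\exp(-\tow{m})$.
\end{lem}

Section~\ref{S:none} develops a simulation of randomised RAMs and proves
Theorem~\ref{T:none}. Section~\ref{S:time} applies the same simulation to
Theorem~\ref{T:time}, and Section~\ref{S:concl} concludes.

\section{Preliminaries}\label{S:prelim}

\subsection{Bits and loops}\label{SS:loops}

We write $X(p)$ for bit $p$ of $X$, with $X(p)=0$ for $p<0$. Thus
$(X\leftarrow d)(p)=X(p-d)$. The bit-length of $X$ is $\len X$, and
$\SET(X)=2^{\len X}-1$. The truth value of a statement $\phi$ is $[\phi]$.

Given integers $M,X_1,\dots,X_k$ and a fixed Boolean function $\varphi$, the
integer with bits $M(p)\land\varphi(X_1(p),\dots,X_k(p))$ can be computed by $O(1)$
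uses of $\land$ and $\oplus$. Indeed, write $\varphi$ as a polynomial over
$\mathbb{F}_2$, evaluate it with $M$ in place of the constant $1$, and take the
conjunction with $M$. Also, $a\lor b=a\oplus b\oplus(a\land b)$.

Loops need no addition. To repeat something $m$ times, shift a register holding
$1$ by one place until it equals $2^m$. Clearing the bits of the input one at a
time yields $2^n$, and nested loops then show that polynomials are constructible
using only $\leftarrow$, $\land$ and $\oplus$. The function $\max(1,\log^* n)$ is
constructible too: start from $w=1$ and repeat $w\Leftarrow1\leftarrow w$ until
$x<w$. As $w$ is a power of two, the test is $x\land\lnot w=x$.

\subsection{Simulating a RAM by enumeration}\label{SS:enum}

Each of our operations maps operands bounded by $y\ge2$ to a result bounded by
$2^{2^y}$. After $t$ steps, all values are therefore at most $\tow{O(t+\log^* n)}$.
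As in \cite{Brand}, a TM can go through all outcomes of the calls to $\RAND$, and
so find the probability of each answer, in time $\tow{O(t+\log^* n)}$.

\subsection{A tableau that does not depend on the input}\label{SS:tableau}

Fix $L$ and $f$ as in Lemma~\ref{L:main}. Let $\mathcal U$ be a TM with a one-sided
tape, a marked cell $0$ and a write-once output track. Started on a blank tape,
it decides for $j=0,1,2,\dots$ whether $j\in L$, and writes ``yes'' or ``no'' on
the output track of cell $j$. Let $\theta$ be the step at which it writes the
answer for $x$. Then $x\le\theta\le\tow{O(f(n))}$.

As usual, we regard the state as part of the symbol under the head, so that the
next symbol of a cell is a function $\delta$ of the symbols of that cell and its
two neighbours. Add a wall symbol $\#$ with $\delta(\cdot,\#,\cdot)=\#$. A head
that moves into a wall disappears, and the tape then stays fixed. Symbols are
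coded by a fixed number of bits, and $\delta$ is extended to invalid codes,
keeping $\delta(\cdot,\#,\cdot)=\#$.

The \emph{tableau of width $w$} is the sequence $Y(0),Y(1),\dots$ in which each
row is a wall followed by the cells $w-1,\dots,0$. Cell $j$ of row $b\ge0$ is
$Y(b(w+1)+w-j)$. Row $0$ is the initial configuration, and
\[
Y(\tau)=\delta\bigl(Y(\tau-w-2),Y(\tau-w-1),Y(\tau-w)\bigr)\qquad(\tau>w).
\]
The undefined value $Y(-1)$ is irrelevant here, since $Y(0)=\#$. Every answer that
appears in the tableau is correct for its cell. If $w>\theta$, the answer for $x$
appears in row $\theta$.

\section{PEL with one addition}\label{S:one}

Define scales $w_0=1$ and $w_{i+1}=w_i\leftarrow w_i$, and put $w=w_m\ge\tow{m}$.
The algorithm uses $J=4m+O(1)$ integers, which we call \emph{tracks}. They are
$S$, the pairs $M_i,E_i$ for $0\le i\le m$, the pairs $K_i,C_i$ for $0\le i<m$,
and a fixed number of tracks whose bits at $p$ code a symbol $Y(p)$. We choose
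$c_0$ so that $w>\theta$ and $w\ge\max(J,8)$.

Algorithm~\ref{A:main} fills the tracks at random. Local rules, checked without
addition, express that they describe the tableau of width $w$. The one addition
finds the intervals on which all the rules hold. The integers $\textit{First}$,
$\textit{Yes}$ and $\textit{No}$ mark the positions $p$ with $M_0(p)=1$ at which
$Y(p)$ carries, respectively, the mark of cell $0$, the answer ``yes'' and the
answer ``no''.

\begin{algorithm}
\caption{Deciding whether $x\in L$, given $2^m$}\label{A:main}
\begin{algorithmic}[1]
\State $d\Leftarrow w_{m+2}$
\State $R\Leftarrow\RAND(1\leftarrow w_{m+3})$
\State Take as tracks $R,\ R\leftarrow d,\ (R\leftarrow d)\leftarrow d,\ \dots$
\State Compute $G$, where $G(p)=1$ iff all rules hold at $p$.
\Comment See Section~\ref{SS:G}.
\State $A\Leftarrow G\land S$
\State $\gamma\Leftarrow(G+A)\oplus G\oplus A$ \Comment The only addition.
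\State $Z\Leftarrow G\land(S\lor\gamma)$
\State \textbf{if} $Z\land\textit{First}\land(\textit{Yes}\leftarrow x)\ne0$
\textbf{then} accept
\State \textbf{if} $Z\land\textit{First}\land(\textit{No}\leftarrow x)\ne0$
\textbf{then} reject
\State Answer ``unknown''.
\end{algorithmic}
\end{algorithm}

\subsection{Calculating $G$}\label{SS:G}

The tracks have the following \emph{intended values} at a distance $\tau\ge0$
from a starting position. The symbols $Y(\tau)$ form the tableau of width $w$,
and
\[
S(\tau)=[\tau=0],\qquad M_i(\tau)=[w_i\text{ divides }\tau],\qquad
E_i(\tau)=[\tau\ge w_i].
\]
For $\tau=bw_i+j$ with $0\le j<w_i$, the value $C_i(\tau)$ is bit $j$ of $b$, and
$K_i(\tau)=1$ iff bits $0,\dots,j-1$ of $b$ are all $1$. So $C_i$ is a counter and
$K_i$ holds its carries.

The \emph{rules at position $p$} are the following equations between bits, taken
for all $i$ for which the tracks exist.
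\begin{align*}
M_0(p)&=1,\\
E_i(p)&=[S(p)=0]\land\bigl(M_i(p)\lor E_i(p-1)\bigr),\\
K_i(p)&=M_i(p)\lor\bigl(K_i(p-1)\land C_i(p-1)\bigr),\\
C_i(p)&=E_i(p)\land\bigl(C_i(p-w_i)\oplus K_i(p-w_i)\bigr),\\
M_{i+1}(p)&=S(p)\lor\bigl(M_i(p)\land K_i(p-1)\land C_i(p-1)\bigr).
\end{align*}
The last rule says that $Y(p)$ is given by the first applicable line of
\[
Y(p)=\begin{cases}
\#&\text{if }S(p)=1,\\
\text{blank}&\text{if }E_m(p)=0,\\
\text{the initial symbol of cell }0&\text{if }E_m(p-1)=0,\\
\delta\bigl(Y(p-w-2),Y(p-w-1),Y(p-w)\bigr)&\text{otherwise.}
\end{cases}
\]
Each rule involves $O(1)$ tracks, shifted by combinations of $1$ and one $w_i$. By
Section~\ref{SS:loops}, with $M=M_0$, we can compute $G$ in $O(m)$ steps using
$\leftarrow$, $\land$ and $\oplus$. Producing and checking the tracks level by
level needs only a fixed number of registers.

\begin{lem}\label{L:rules}
Suppose that $S(a)=1$ and that $S(p)=0$ for $a<p\le a'$. Whatever the tracks
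contain below $a$, the rules hold throughout $[a,a']$ if and only if the tracks
take their intended values there, with $\tau=p-a$.
\end{lem}

\begin{proof}
List the tracks as $S,M_0,E_0,K_0,C_0,M_1,\dots,M_m,E_m,Y$. Each rule determines
one track at $p$ from earlier tracks at $p$ and from lower positions. Given $S$
and the contents below $a$, the rules thus have exactly one solution on $[a,a']$.
It is enough to check that the intended values are a solution.

At $\tau=0$ the rules give $M_i=K_i=1$, $E_i=C_i=0$ and $Y=\#$, regardless of
lower positions. For $\tau\ge1$, only two rules look below $a$. The rule for $C_i$
does so when $\tau<w_i$, and then $E_i=0$. The rule for $Y$ does so when
$\tau=w+1$, and then the middle argument of $\delta$ is a wall. In both cases the
contents below $a$ have no effect.

The rules for $E_i$, $K_i$ and $Y$ now follow from the definitions. The rule for
$C_i$ says that bit $j$ changes between $b-1$ and $b$ exactly when all lower bits
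of $b-1$ are $1$. Finally, let $\tau=bw_i$ with $b\ge1$. Then
$K_i(\tau-1)\land C_i(\tau-1)=1$ iff the lowest $w_i$ bits of $b-1$ are all $1$.
This means that $2^{w_i}$ divides $b$, that is, $w_{i+1}$ divides $\tau$, as the
rule for $M_{i+1}$ requires.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{L:main}]
Algorithm~\ref{A:main} takes $O(m)$ steps and uses only the permitted operations.
The bit $\gamma(p)$ is the carry into position $p$ in $G+A$. Since $A=G\land S$,
\[
\gamma(0)=0,\qquad \gamma(p+1)=G(p)\land\bigl(S(p)\lor\gamma(p)\bigr)=Z(p).
\]
Hence $Z(p)=1$ iff there is an $a\le p$ such that $S(a)=1$ and all rules hold on
$[a,p]$.

Suppose that the algorithm accepts because of position $p$, and take the largest
such $a$. By Lemma~\ref{L:rules}, $Y$ on $[a,p]$ is a prefix of the tableau.
Position $p$ is cell $0$ of some row. As $x<w$, position $p-x$ is cell $x$ of the
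same row. It holds ``yes'', so $x\in L$. Rejections are correct for the same
reason.

It remains to bound the probability of ``unknown''. Let
$\ell=(\theta+1)(w+1)\le w(w+1)$. If the tracks take their intended values on some
interval of length $\ell$, then by Lemma~\ref{L:rules} the algorithm finds the
answer at the last position of that interval.

For $Jd\le p<(J+1)d$ and $0\le k<J$, track $k$ holds $R(p-kd)$ at position $p$.
These are distinct bits of $R$, all below $(J+1)d\le w_{m+3}$, so they are
independent and uniform. This range contains at least
$\lfloor d/\ell\rfloor\ge2^{w2^w}$ disjoint intervals of length $\ell$. Each has the
intended values with probability $2^{-J\ell}$, and $J\ell\le w^2(w+1)\le w2^w-w$.
The probability that none does is at most $\exp(-2^w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
For $L\in\text{PEL}$, apply Lemma~\ref{L:main} with a polynomial $f$, computing $2^m$
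as in Section~\ref{SS:loops}. A zero-error machine gives an RP machine by rejecting
on ``unknown'', and then a BPP machine by repetition. The reverse inclusions
follow from Section~\ref{SS:enum}.
\end{proof}

\section{One addition vs.\ none}\label{S:none}

We show that a RAM learns from a random integer only the bits near a few
positions, and that these bits can be replaced by fresh coin tosses. The
positions may be too large to write down, and they may depend on the random
integer itself. Additions are allowed throughout the argument, because
Section~\ref{S:time} needs them. Their absence affects only the parameters.

\subsection{Tree programs and terms}

\begin{defi}[Tree program]
A \emph{tree program} of depth $t$ has no input. It has \emph{tapes}
$\rho_1,\dots,\rho_t\colon\mathbb Z\to\{0,1\}$ of independent fair bits, and creates
values $z_1=1,z_2,\dots,z_t$. For $i>1$, the value $z_i$ is one of
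\[
z\land z',\ \ z\lor z',\ \ z\oplus z',\ \ z\leftarrow z',\ \ z\rightarrow z',\ \
z+z',\ \ z-z',\ \ \SET(z),\ \ \rho_i\land\SET(z),
\]
where $z,z'$ are earlier values, and subtraction requires $z\ge z'$. The last
expression is the integer formed by bits $0,\dots,\len z-1$ of $\rho_i$. Each
instruction, its operands and the final answer are functions of the outcomes of
all comparisons between the values created so far. The program is
\emph{addition-free} if it uses neither $+$ nor $-$.
\end{defi}

\begin{lem}\label{L:tree}
A tree program that has created $x$ can imitate $\tau$ steps of a
$\text{RAM}[+,\minus,\leftarrow,\rightarrow,\Bool]$ on input $x$ in $O(\tau)$ further
steps, failing with probability at most $1/100$. If the RAM uses neither $+$ nor
$\minus$, these steps are addition-free.
\end{lem}

\begin{proof}
Comparisons settle branches, the two cases of $\minus$, and the meaning of
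indirect addresses. We have $\lnot z=z\oplus\SET(z)$. For $\RAND(y)$, draw
$\rho_i\land\SET(y)$ repeatedly until the result is below $y$. This takes at most
two draws on average. Give up after $200\tau$ draws in all, and apply Markov's
inequality.
\end{proof}

A \emph{term} describes a function $\mathbb Z\to\{0,1\}$. Its leaves are \emph{tape
leaves} $\rho_j(p-s)$, where $s$ is called the \emph{shift}, and \emph{step leaves}
$[p\ge b]$, where $b$ is called a \emph{breakpoint}. Its gates are Boolean
functions and \emph{carry gates}. A carry gate gives the carry, or borrow, into
position $p$ when its arguments are added, or subtracted. Depending on the two
arguments at $p$, its value at $p+1$ is $0$, is $1$, or repeats its value at $p$.

In a given run, every $z_i$ has a term. The term of $z_1$ is
$[p\ge0]\oplus[p\ge1]$, and that of $\SET(z)$ is $[p\ge0]\oplus[p\ge\len z]$. A random
draw is the conjunction of the latter with $\rho_i(p)$. A Boolean operation adds
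a gate. A sum or difference is the XOR of its operands and a carry gate. A left
shift by $z'$ adds $z'$ to all shifts and breakpoints. A right shift subtracts
$z'$ from them and takes the conjunction with $[p\ge0]$. By induction, the term of
$z_i$ has size $2^{O(i)}$ and vanishes below its lowest breakpoint. Its carries are
zero at that breakpoint, and it vanishes from $i$ places above its highest
breakpoint onward.

A \emph{form} is a formal integer combination $F=\sum_k a_kz_k$, and its
\emph{weight} is $\sum_k|a_k|$. Let $\omega=4t$ and $h=\lceil\log_2 8\omega\rceil$. For
a form $F$ of weight at most $\omega$ and for $p\ge0$, put
\[
P(p)=\sum_k a_k\lfloor z_k/2^p\rfloor,
\]
and let $\bar P(p)$ be the residue of $P(p)$ modulo $2^h$ in $[-2^{h-1},2^{h-1})$.
This residue depends only on bits $p,\dots,p+h-1$ of the $z_k$. Therefore
\[
y_F(p)=[p\ge0]\land\bigl[\,|\bar P(p)|>\omega\,\bigr]
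\]
has a term made of shifted copies of the terms of the $z_k$ with $a_k\ne0$,
\emph{with no new carry gates}.

\begin{lem}\label{L:form}
If $y_F$ is identically zero, then $F=\bar P(0)$. Otherwise, let $p^*$ be the
position of its highest $1$. Then $P(p^*)=\bar P(p^*)$, the sign of $F$ is that of
$\bar P(p^*)$, and $|F|\ge2^{p^*}$.
\end{lem}

\begin{proof}
We have $P(0)=F$, $P(p)=0$ for large $p$, and $|P(p)-2P(p+1)|\le\omega$. Let $p$
decrease. As long as $|P(p+1)|\le\omega$, we have $|P(p)|\le3\omega$ and hence
$\bar P(p)=P(p)$. So $y_F$ first equals $1$ when $|P|$ first exceeds $\omega$, and if
this never happens then $F=\bar P(0)$. The remaining claims follow from
$|P(p^*)|\ge\omega+1$ and $|F-2^{p^*}P(p^*)|\le\omega(2^{p^*}-1)$.
\end{proof}

The \emph{terms of a run} are those of the $z_i$ and of these $y_F$. Fix
$N=2^{O(t\log t)}$ bounding $t$, the sizes of these terms, and the number of forms
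of weight at most $4t$.

\subsection{Crossing a gap}

We use two parameters, $g$ and $\lambda$. For addition-free programs we may take
\[
g=0,\qquad\lambda=1.
\]
For general programs we take some $g\ge1$ and $\lambda=\lambda(g)=2^{2^{4Ng}}$. A run
is \emph{separated} if none of its terms has two tape leaves whose shifts differ
by an amount strictly between $g$ and $\lambda$. With $g=0$ and $\lambda=1$, every run
is separated.

Consider a term of a separated run. Group together leaves on the same tape whose
shifts differ by at most $g$. Since $\lambda>2g$, this is an equivalence relation.
The \emph{leader} of a class is a leaf of least shift. Leaders on the same tape
have shifts at least $\lambda$ apart. The \emph{letter} at $p$ is the tuple of the
leaders' values at $p$. The \emph{state} at $p$ consists of the previous $g$ letters
and the values of all carry gates at $p$.

A \emph{gap} is an interval $[b,b')$ between consecutive breakpoints. The step
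leaves are constant in a gap. There, the state and the letter at $p$ determine
both the value of the term at $p$ and the state at $p+1$. This defines a finite
automaton with output, which we allow to read arbitrary words.

\begin{lem}\label{L:words}
There are a word $e$ and, for each state $q$, a word $e_q$, with
$|e|+|e_q|\le\lambda$, such that:
\begin{enumerate}
\item[(i)] for every word $\sigma$, the words $e\sigma e$ and $e$ act identically on
states;
\item[(ii)] if some word read from $q$ produces an output $1$, then so does $e_q$.
\end{enumerate}
\end{lem}

\begin{proof}
In the addition-free case with $g=0$ there is one state. Take $e$ empty and $e_q$ of
length at most one.

In general, list the $\kappa$ coordinates of the state with the stored letters
first, most recent first, and then the carries, inner gates first. A letter
either resets a coordinate or leaves it unchanged. Which of these happens, and
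the value of a reset, depend only on the letter and on earlier coordinates.
Suppose a word $\sigma$ is read repeatedly. Once the first $k-1$ coordinates are the
same at the start of every repetition, $\sigma$ acts on coordinate $k$ by a fixed
map that is constant or the identity. So coordinate $k$ is stable one repetition
later. It follows that $\sigma^\kappa$ and $\sigma^{\kappa+1}$ act identically.

Choose a shortest word $e$ whose action has an image $I$ of the least possible size.
For any $\sigma$, the word $\sigma e$ maps $I$ into $I$, and by minimality onto $I$. Two
consecutive powers of this permutation agree, so it is the identity. This proves
(i). Let $e_q$ be a shortest word as in (ii), or the empty word if there is none.
With $Q\le2^{2Ng}$ states, we have $|e|\le Q^Q$ and $|e_q|\le Q$, so
$|e|+|e_q|\le\lambda$.
\end{proof}

\subsection{Local simulation}

The \emph{anchors} $A_1=0,A_2,\dots$ are the forms of weight at most $2t$. The
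\emph{stage} of an anchor is the largest $i$ for which it involves $z_i$, or $0$ for
$A_1$. We list the anchors in order of stage.

\begin{defi}[Sample]
A \emph{cell of radius $r$} is a triple $(\alpha,j,o)$, where $A_\alpha$ is an anchor,
$1\le j\le t$ and $|o|\le r$. Its stage is that of $A_\alpha$. In a given run it
\emph{points to} position $A_\alpha+o$ of tape $\rho_j$. It is \emph{primary} if no cell
of radius $r$ with a smaller $\alpha$ points to the same place.

An \emph{array} of radius $r$ assigns a bit to each cell. The \emph{sample} $X_r$ is
the array in which primary cells hold the bits they point to, and every other
cell holds an auxiliary bit $\eta_r(\alpha,j,o)$. All auxiliary bits are fair, and
independent of each other and of the tapes.
\end{defi}

There are at most $Nt(2r+1)$ cells, and each tape position that is pointed to has
exactly one primary cell. Put $D=2r^2$. The \emph{table} $T_i$ records, for every form
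in $z_1,\dots,z_i$ of weight at most $4t$, its sign, and also its value if that lies
in $[-D,D]$. In particular, $T_i$ determines the next instruction, and $T_t$ the
answer. For every cell of stage at most $i$, it also determines the primary cell
that points to the same place.

\begin{lem}\label{L:local}
There is an absolute constant $c$ such that the following holds for
$r\ge2^{cN\lambda}$. There are a set $B_r$, containing at most a $1/r$ fraction of the
arrays of radius $r$, and a deterministic procedure that computes from an array
$X$ candidates for $T_1,\dots,T_t$. The candidate for $T_i$ depends only on cells of
stage less than $i$. It is correct provided that the run is separated,
$X\notin B_r$, and $X$ agrees with $X_r$ on those cells.

If $g=0$ and the next instruction of the program can be found in time $t^{O(1)}$,
then the procedure runs in time $r^{O(1)}$.
\end{lem}

\begin{proof}
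Put $u=\lfloor r/(10t)\rfloor$. For large $c$, this exceeds $t$, $h$, $g$, $\lambda$ and
$\log_2D$.

After round $i$, the procedure holds $T_i$, the terms of $z_1,\dots,z_i$ and the
lengths of these values. Every shift is written as a form in $z_1,\dots,z_{i-1}$ of
weight at most $i$. Every breakpoint and length is written as such a form plus an
integer \emph{offset} of absolute value at most $4ui$. Round $1$ is trivial. In round
$i>1$, the table $T_{i-1}$ gives the instruction, and hence the term of $z_i$ and those
of the $y_F$ for $F$ in $z_1,\dots,z_i$. In the latter, shifts and breakpoints acquire
further offsets smaller than $h$.

\emph{Scanning a term.} For each of these terms we locate the highest $1$, if there
is one. From $T_{i-1}$ we know the order of the breakpoints, the lengths of the gaps
that are at most $3u$ long, and the classes of tape leaves. Let $p$ be within $3u+g$
of a breakpoint. A leaf $\rho_j(p-s)$ then reads a position equal to an anchor of
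stage less than $i$, plus an offset of absolute value at most $4ut+6u\le r$. So we
can read this bit from a primary cell of $X$.

Start at the lowest breakpoint, where the carries are zero, and evaluate the term
position by position. Do so through every gap of length at most $3u$, and for $u$
positions from the highest breakpoint, beyond which the term vanishes. In a longer
gap, take the words of Lemma~\ref{L:words} and proceed as follows.
\begin{enumerate}
\item Evaluate the first $u$ positions and search them for an occurrence of $e$. Let
$q$ be the state just after it.
\item Search the last $u$ positions for an occurrence of $e\,e_q$.
\item Resume in state $q$ just after this second $e$, and evaluate to the end of the
gap.
\end{enumerate}
Suppose that the searches succeed. By Lemma~\ref{L:words}(i), the state in Step 3 is
the true one. If the term has a $1$ at a skipped position, then by
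Lemma~\ref{L:words}(ii) it has another while $e_q$ is read. So the highest $1$ is at
an evaluated position, within $3u$ of a breakpoint.

\emph{Finishing the round.} Scanning the term of $z_i$ gives $\len z_i$, with an offset
of at most $4u(i-1)+3u+1\le4ui$. Scanning $y_F$ gives the entry of $F$ in $T_i$ by
Lemma~\ref{L:form}, as follows. Since $0$ is a breakpoint of $y_F$, all positions in
$[0,u)$ are evaluated. If there is no $1$, we have $F=\bar P(0)$. Otherwise $T_{i-1}$
tells us whether $p^*>\log_2D$. If so, then $|F|>D$, and we record the sign of
$\bar P(p^*)$. If not, we compute
\[
F=2^{p^*}\bar P(p^*)+\sum_k a_k\,(z_k\bmod2^{p^*})
\]
from the evaluated positions.

If a search fails, or the data are inconsistent, the procedure fills the remaining
tables arbitrarily. When $g=0$, the word $e_q$ is found by trying at most $2^N\le r$
letters, and the whole procedure takes time $r^{O(1)}$.

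\emph{The set $B_r$.} Consider a search that arises from the correct tables and terms
of some separated run. Divide its $u$ positions into $\lfloor u/\lambda\rfloor$ slots of
length $\lambda$. The word occurs at the start of a given slot if at most $N\lambda$ tape
bits take prescribed values. These bits are distinct, because leaders on the same
tape are at least $\lambda$ apart. A slot shares tape bits with at most $2N^2$ other
slots. Hence at least $\lfloor u/\lambda\rfloor/(2N^2+1)$ slots use pairwise disjoint sets
of tape bits, and therefore of primary cells. The fraction of all arrays on which
this search fails is at most
\[
\exp\Bigl(-2^{-N\lambda}\,\frac{\lfloor u/\lambda\rfloor}{2N^2+1}\Bigr)\le\exp(-\sqrt r).
\]
As a condition on $X$, the search is specified by $T_{i-1}$, the word, and one cell for
each leader, pointing to the first bit that the leader reads. There are $r^{O(N)}$
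such specifications. Let $B_r$ consist of the arrays that fail at least one of the
searches just considered. Its density is at most $r^{O(N)}\exp(-\sqrt r)\le1/r$ for
large $c$. Under the hypotheses of the lemma no search fails, and the tables are
correct by induction on the rounds.
\end{proof}

\subsection{Replacing the sample by fresh bits}

We still have to show that $X_r$ is nearly uniform. Locating its cells on the tapes
may require reading the very bits they point to. However, their locations
\emph{within the larger sample} $X_{r^2}$ are determined by cells of $X_r$ of earlier
stages. This permits a downward induction on the radius.

\begin{lem}\label{L:sample}
Let $r\ge2^{cN\lambda}$, and let $\beta$ be the probability that the run is not
separated. On the probability space of the tapes and the auxiliary bits, there are
uniformly distributed arrays $U$ and $U'$, of radii $r$ and $r^2$, such that:
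\begin{enumerate}
\item[(i)] with probability at least $1-\beta-2/r$, we have $U'=X_{r^2}$ and the
procedure of Lemma~\ref{L:local}, applied to $U$, gives the answer of the run;
\item[(ii)] $U$ is produced by a decision tree that reads at most $Nt(2r+1)$ entries
of $U'$ and uses coins independent of $U'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r_k=r^{2^k}$. Fix $k^*\ge1$ such that $r_{k^*}$ exceeds every value that the program
can create. At this radius the cells of stage $0$, which are all primary, hold every
tape bit that the run uses. They determine where the other primary cells point,
and those cells point to distinct further bits. So $U_{k^*}=X_{r_{k^*}}$ is uniform.

Given $U_{k+1}$, we build an array $U_k$ of radius $r_k$ stage by stage. The cells of
stage $0$ are copied from $U_{k+1}$. For stage $i\ge1$, run the procedure of radius $r_k$
on the part already built, obtaining a candidate for $T_i$. This lists differences of
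anchors up to $2r_k^2=2r_{k+1}$. For each cell of stage $i$, it therefore declares whether
the cell is primary at radius $r_k$, and which primary cell of radius $r_{k+1}$ points to
the same place. If the cell is declared primary, and the indicated entry of $U_{k+1}$
exists and has not been read yet, copy that entry. In every other case, use the
cell's auxiliary bit $\eta_{r_k}$.

The bits $\eta_{r_k}$ are independent of $U_{k+1}$. Each entry of $U_k$ is thus a previously
unread fair bit, selected by the entries written before it. So $U_k$ is exactly
uniform, whether or not the candidate tables are correct.

Now suppose that the run is separated, $U_{k+1}=X_{r_{k+1}}$ and $U_k\notin B_{r_k}$. The
arrays $U_k$ and $X_{r_k}$ agree on stage $0$. If they agree on the stages below $i$, then
$T_i$ is correct by Lemma~\ref{L:local}. Distinct primary cells point to distinct places,
so no entry of $U_{k+1}$ is requested twice, and the arrays agree on stage $i$ as well.
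Hence $U_k=X_{r_k}$, and all the tables are correct.

The probability that $U_k\in B_{r_k}$ for some $k<k^*$ is at most $\sum_k1/r_k\le2/r$.
Take $U=U_0$ and $U'=U_1$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{T:none}]
Build the input $x$ in $O(n)$ steps by shifts and disjunctions, and continue as in
Lemma~\ref{L:tree}. This gives an addition-free tree program of depth $t=n^{O(1)}$,
whose instructions can be found in polynomial time. Take $g=0$, $\lambda=1$ and
$r=2^{cN}=2^{2^{n^{O(1)}}}$. Every run is separated.

By Lemma~\ref{L:sample}(i), the fraction of arrays on which the procedure accepts is
within $2/r+1/100<1/6$ of the acceptance probability of the RAM. A TM runs the
procedure on every array of radius $r$ and takes the majority, in space $r^{O(1)}$. The
second inclusion is strict by the space hierarchy theorem \cite{SHL}.
\end{proof}

\section{Additional results}\label{S:time}

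\begin{proof}[Proof of Theorem~\ref{T:time}]
Part (a) follows from Lemma~\ref{L:main} and Sections~\ref{SS:loops}
and~\ref{SS:enum}.

For part (b), let $n=\tow{m}$ with $m$ large. Suppose that the RAM decides parity on
inputs of length $n+1$ in $\tau\le\varepsilon m$ steps, where $\varepsilon>0$ is a small
constant. We derive a contradiction. Since time bounds cover all shorter inputs,
this proves the bound for all large lengths.

Form a tree program that computes $n$ by $m$ shifts of the constant $1$, then
$y=1\leftarrow n$, and then
\[
x=(\rho_j\land\SET(y))\lor y.
\]
It goes on to imitate the RAM on $x$ for $t_0=O(\tau)$ steps. Its depth is
$t=m+t_0+O(1)$.

We first choose $g$ so that most runs are separated. Let $v\in\mathbb Z^{t_0}$ list the
signed shift amounts of the last $t_0$ steps, with $0$ for steps that are not shifts.
The earlier shifts do not act on tape leaves. Hence the shifts of any two tape leaves
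differ by $\xi\cdot v+\Delta$, for some $\xi\in\{-1,0,1\}^{t_0}$ and $|\Delta|<h$. Define
\[
\mu_0=0,\qquad g_k=t_0\cdot t_0!\cdot\mu_k+h,\qquad\mu_{k+1}=\lambda(g_k)+h.
\]
Let $V_k$ be the rational span of the vectors $\xi\in\{-1,0,1\}^{t_0}$ with
$|\xi\cdot v|\le\mu_k$. These spaces increase with $k$. By Cramer's rule, any
$\xi\in V_k\cap\{-1,0,1\}^{t_0}$ is a combination of at most $t_0$ of the spanning vectors,
with coefficients of absolute value at most $t_0!$. It therefore satisfies
$|\xi\cdot v|\le g_k-h$.

If a run is not separated for $g=g_k$, some $\xi$ has $g_k-h<|\xi\cdot v|<\mu_{k+1}$, and so
$\dim V_{k+1}>\dim V_k$. In any one run this happens for at most $t_0$ values of $k$.
Consequently there is a $k<100t_0$ for which it has probability at most $1/100$. Fix
$g=g_k$.

Each step of the recurrence adds a bounded number of exponentials, and
$N=2^{O(t\log t)}$. Thus
\[
2^{cN\lambda(g)}\le\tow{O(t_0+\log^* t)}.
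\]
For small $\varepsilon$ and large $m$, this is at most $\sqrt n$, and also
$Nt(2\sqrt n+1)<n$. Apply Lemma~\ref{L:sample} with $r=\sqrt n$.

In $X_n$, the $n$ random bits of $x$ occupy the cells $(1,j,o)$ with $0\le o<n$. Let $\pi$ be
$1$ plus the sum of these entries of $U'$, modulo $2$. When $U'=X_n$, this is the parity of
$x$. By Lemma~\ref{L:sample}(ii), at least one of these entries is always left unread in
producing $U$. So $\pi$ is a fair bit independent of $U$, and the procedure's answer on $U$
equals $\pi$ with probability at most $1/2$. By Lemmas~\ref{L:tree} and~\ref{L:sample}(i),
the RAM is correct on the random input $x$ with probability at most
\[
\frac12+\frac1{100}+\frac1{100}+\frac2{\sqrt n}<\frac23,
\]
a contradiction.
\end{proof}

\section{Conclusions}\label{S:concl}

A randomised RAM with shifts and Boolean operations is confined to doubly exponential
space in polynomial time. One addition takes it to all of PEL, and further additions,
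multiplications and divisions give nothing more. The reason is that a random integer
supplies every intermediate carry, and only the final check over a long interval needs
a real one. Without multiplication or division, $\Theta(\log^* n)$ steps are both
sufficient for every elementary language and necessary for parity.

We have not determined the exact class of the addition-free machine, nor whether the
Boolean operations can be dropped from Theorem~\ref{T:one} when there is no division.
It also remains open whether Theorem~\ref{T:time}(b) survives the addition of
multiplication to the instruction set.

\begin{thebibliography}{9}

\bibitem{BH} A.~Bergeron and S.~Hamel. Vector algorithms for approximate string
matching. \emph{International Journal of Foundations of Computer Science}, 13, 2002.

\bibitem{BrandALN} M.~Brand. Computing with and without arbitrary large numbers.
arXiv:1305.5713, 2013.

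\bibitem{Brand} M.~Brand. The RAM equivalent of P vs.\ RP. arXiv:1306.0400, 2013.
A journal version appeared under the title \emph{P-RAM vs.\ RP-RAM}; statement
numbers here refer to the arXiv version.

\bibitem{PS} V.~R. Pratt and L.~J. Stockmeyer. A characterization of the power of
vector machines. \emph{Journal of Computer and System Sciences}, 12, 1976.

\bibitem{Serre} O.~Serre. Vectorial languages and linear temporal logic.
\emph{Theoretical Computer Science}, 310, 2004.

\bibitem{Simon81} J.~Simon. Division in idealized unit cost RAMs. \emph{Journal of
Computer and System Sciences}, 22, 1981.

\bibitem{SS} J.~Simon and M.~Szegedy. On the complexity of RAM with various operation
sets. In \emph{Proceedings of the 24th ACM Symposium on Theory of Computing}, 1992.

\bibitem{SHL} R.~E. Stearns, J.~Hartmanis and P.~M. Lewis II. Hierarchies of memory
limited computations. In \emph{Proceedings of the 6th Symposium on Switching Circuit
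Theory and Logical Design}, 1965.

\bibitem{Stockmeyer} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in
Automata Theory and Logic}. PhD thesis, MIT, 1974.

\end{thebibliography}

\end{document}
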